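# Anomalous Triple Gauge Couplings at the LHC without Assumptions on the High-Energy Tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** In leptonic $WW$ and $WZ$ production, events above the cutoff $M$ of the effective field theory (EFT) contaminate all bins used to extract anomalous triple gauge couplings (aTGC). Existing fits of lepton spectra either make an assumption about this tail or use only its positivity. We show that its shape is fixed by the spin of the $W$. For any production mechanism and spin state, and exactly in $m_W/M$: (a) the tail contributes to $d\sigma/dm_{\ell\ell}^2$ in $WW$ production a function $A+B\log m_{\ell\ell}^2$, with $A$ and $B$ quadratic in $m_{\ell\ell}^2$, wherever $m_{\ell\ell}+m_W^2/m_{\ell\ell}<M$; (b) in $WZ$ production it contributes a quadratic polynomial in the squared trilepton mass. Six and three nuisance parameters, respectively, are necessary and sufficient to remove it. The resulting confidence regions are two-sided, remain valid in the presence of an excess, and are never larger than those based on positivity alone. These statements are inclusive in the $W$ decay angles. Inside lepton cuts, we construct weights that suppress the tail by any chosen power of $m_W^2/(ME_\ell)$, with a remainder bounded by a measured rate. Finally, we compute the statistical cost in a solvable example.

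## 1 Introduction

The self-interactions of the electroweak gauge bosons are among the main targets of the LHC precision programme. In the Standard Model Effective Field Theory, their leading CP-even deformations are described by three aTGC, $\kappa=(\delta g_{1,z},\delta\kappa_\gamma,\lambda_z)$, whose effects grow with the diboson mass $m_{VV}$. The EFT can be trusted only for $m_{VV}<M$, where $M$ is chosen below the scale of new physics. Any measured distribution therefore has the form

$$
f=e_\kappa+t . \tag{1.1}
$$

Here $e_\kappa$ is the calculable contribution of events with $m_{VV}<M$. The *tail* $t$ comes from $m_{VV}\ge M$ and is unknown. Both terms include their Standard Model (SM) part.

Falkowski, González-Alonso, Greljo, Marzocca and Son [1] showed that neutrinos make it hard to remove $t$. In their simulation, the cut $m_{\ell\ell}<600$ GeV keeps 87% of the events with $m_{WW}>600$ GeV. They proposed to cut on $m_{VV}$ in the simulated new-physics contribution only, which amounts to setting $t=t_{\rm SM}$. This prescription is now called clipping. They showed it to be conservative if the new-physics contributions below and above $M$ have the same sign and no significant excess is observed.

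No consensus on the treatment of the tail has emerged since [2, 3]. Gillies, Banfi and Martin [4] found that clipping leaves bins dominated by higher-order operators, and studied cuts on transverse masses, which track $m_{WW}$ better than $m_{\ell\ell}$ but still approximately. Chang et al. [5] model the unknown amplitude with form factors and nuisance parameters subject to a prior. The closest approach to ours is that of Refs. [6, 7], which assumes only $t\ge0$ in each bin. It is rigorous, but it has one free parameter per bin. It can therefore never exclude a value of $\kappa$ whose prediction lies below the data, and it cannot measure a nonzero coupling. One can also bound $m_{VV}$ event by event using mass-shell conditions (see e.g. [8]), at the price of relying on the measured missing momentum.

In this paper we show that the tail in the lepton mass spectra is confined to a fixed space of six functions for $WW$, and three for $WZ$. Projecting out this space imposes the cut $m_{VV}<M$ on the data, at the level of the distribution. Both conditions of Ref. [1] are then unnecessary, and the bounds of Ref. [7] become two-sided measurements.

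Several kinematic ingredients are known. Polynomial mass distributions in cascade decays are a standard tool for spin determination [9], and the lepton spectrum of a vector boson with arbitrary boost and polarization was analysed in Ref. [10]. Our $WZ$ formula is a simple consequence of the same facts. The $WW$ final state is an antler decay, whose unpolarized distribution at fixed parent mass was found in Ref. [11]; spin effects were studied in Refs. [11, 12]. Weights that remove the dependence on the velocity of an unpolarized parent were introduced in Ref. [13], and the recovery of a parent spectrum by differentiation goes back to $\pi^0\to\gamma\gamma$ [14]. To our knowledge, the six-function form for arbitrary $WW$ production is new, as is the use of these spaces to remove the region where the EFT fails.

Section 2 presents the shape of the tail. Section 3 turns it into a limit-setting procedure and treats lepton cuts. Section 4 compares the method with clipping in an explicit example, and we conclude in Section 5. The longer derivations are in Appendices A and B. All results are analytic, and we do not fit data.

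## 2 The high-energy tail in the lepton spectra

### 2.1 Kinematics and assumptions

We consider on-shell $W$ bosons that decay to massless leptons through the SM current. Photon radiation from the leptons, non-resonant diagrams and leptonic $\tau$ decays are neglected. For $WW$ events with momenta $P_1,P_2$,

$$
d\sigma=d\mu(P_1,P_2)\,G(\mathbf n_1,\mathbf n_2)\,\frac{d\Omega_1}{4\pi}\frac{d\Omega_2}{4\pi},
\qquad
G=9\,\langle \mathbf n_1\mathbf n_2|\rho|\mathbf n_1\mathbf n_2\rangle . \tag{2.1}
$$

The unit vector $\mathbf n_i$ is the direction of the charged lepton in the rest frame of its parent, and $|\mathbf n\rangle$ has spin projection $\pm1$ along $\mathbf n$ for $W^\pm$. The same formula with one decay describes $WZ$.

*We assume nothing about the finite positive measure $\mu$ or the density matrix $\rho(P_1,P_2)$.* They may contain resonances of any spin, operators of any dimension, any parton densities and QCD radiation to all orders. Cuts on jets and on the $Z$ decay products only change $\mu$ and $\rho$. Cuts on the $W$ decay products are treated in Section 3.3.

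For bosons of masses $m_1,m_2$, define $r=e^\eta\ge1$ by

$$
m_{VV}^2=m_1^2+m_2^2+m_1m_2\,(r+1/r), \tag{2.2}
$$

and let $R>1$ be its value at $m_{VV}=M$. Our observables are

$$
y=\frac{m_{\ell\ell}^2}{m_W^2}\quad(WW),\qquad 
y=\frac{m_{3\ell}^2-m_Z^2}{m_Wm_Z}\quad(WZ), \tag{2.3}
$$

and from now on $f=d\sigma/dy$. We use the window

$$
\mathcal I=(1/R,\;R). \tag{2.4}
$$

For $WW$ this is $m_-<m_{\ell\ell}<m_+$, with $m_\pm=\frac12\big(M\pm\sqrt{M^2-4m_W^2}\big)$. For $M=1$ TeV it extends from 6.5 GeV to 993.5 GeV.

### 2.2 $WZ\to\ell\nu\,\ell^+\ell^-$

In the $W$ rest frame $y=\cosh\eta+\sinh\eta\cos\theta$, where $\theta$ is measured from the direction opposite to the $Z$. Integration over the azimuth removes the off-diagonal entries of $\rho$. The variable $x=(1+\cos\theta)/2$ then follows a mixture of the hard, longitudinal and soft densities

$$
k_h=3x^2,\qquad k_0=6x(1-x),\qquad k_s=3(1-x)^2 . \tag{2.5}
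$$

At fixed $r$, the spectrum on $1/r<y<r$ is thus a non-negative combination of $(y-1/r)^2$, $(y-1/r)(r-y)$ and $(r-y)^2$.

For $r\ge R$, the linear functions $y-1/r$ and $r-y$ are non-negative on $\mathcal I$. They are therefore non-negative combinations of $y-1/R$ and $R-y$. Integrating over the tail gives

$$
t(y)=c_h\,(y-1/R)^2+c_0\,(y-1/R)(R-y)+c_s\,(R-y)^2,\qquad c_{h,0,s}\ge0, \tag{2.6}
$$

for $y\in\mathcal I$. Every such function is realized by events at $m_{WZ}=M$. Inside the window, all physics above the cutoff is equivalent to three polarized rates at the cutoff.

### 2.3 $WW\to\ell\nu\,\ell'\nu$

With two neutrinos, $y$ depends on both polar angles and on the relative azimuth, and different helicities interfere. Nevertheless, we prove in Appendix A.1 that for every $\mu$ and $\rho$

$$
\boxed{\;t(y)=a_0+a_1y+a_2y^2+\big(b_0+b_1y+b_2y^2\big)\log y,\qquad y\in\mathcal I.\;} \tag{2.7}
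$$

This is our main result. It involves no expansion in $m_W/M$.

We denote by $\mathcal V$ the space of functions (2.7) for $WW$, and the space of quadratic polynomials for $WZ$. Its dimension is $n=6$ or $n=3$. Appendix A.2 shows that the description cannot be improved, in two senses:

- The possible tails span $\mathcal V$, so no smaller linear space suffices.
- A bounded weight $w(y)$ has zero mean on every tail if and only if it vanishes almost everywhere outside $\mathcal I$ and is orthogonal to $\mathcal V$ on $\mathcal I$.

The result also has a local form. The operator $D=y^3\,d^3/dy^3$ annihilates quadratic polynomials, and $D^2$ annihilates (2.7). Near a point $y>1$, events with $r<y$ do not contribute to $f$, while those with $r>y$ contribute an element of $\mathcal V$. Hence $D^2f$ depends only on the production arbitrarily close to

$$
m_{WW}=m_{\ell\ell}+\frac{m_W^2}{m_{\ell\ell}} . \tag{2.8}
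$$

The poor event-by-event correlation found in Ref. [1] thus coexists with an exact local relation between the distributions.

The $W$ width affects only the window. The derivation holds for any virtualities $m_1,m_2$, since a massless lepton current has only spin-one components, and $\mathcal V$ is invariant under rescalings of $y$. By Eq. (2.2), doubly resonant events with $m_{1,2}\le m_*$ obey (2.7) at least for $m_*^2<m_{\ell\ell}^2<M^2-3m_*^2$.

### 2.4 Positivity of the $WW$ tail

Positivity of $\mu$ and $\rho$ restricts $t$ to a convex cone in $\mathcal V$, whose closure we call $\mathcal C$. For $WZ$ it is given by Eq. (2.6). For $WW$ it is generated by the explicit kernels (A.2).

The $WW$ cone is particularly simple in the limit $m_W/M\to0$. With $\xi=y/R$, it consists exactly of the non-negative combinations of

$$
\begin{aligned}
T_1&=3\xi^2, & T_4&=-72\,\xi(1-\xi)-36\,\xi(1+\xi)\log\xi,\\
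T_2&=-9\xi^2\log\xi, & T_5&=9+36\xi-45\xi^2+18\,\xi(2+\xi)\log\xi,\\
T_3&=18\,\xi(1-\xi+\xi\log\xi),\quad & T_6&=-27(1-\xi^2)-9(1+4\xi+\xi^2)\log\xi .
\end{aligned} \tag{2.9}
$$

This is shown in Appendix A.3.

## 3 Extracting the couplings with an arbitrary tail

### 3.1 Confidence regions

Divide $\mathcal I$, or a subinterval, into $N_b>n$ bins, and use the same symbols for functions and their histograms. A nonzero element of $\mathcal V$ has at most $n-1$ zeros, by Rolle's theorem in the variable $\log y$. It cannot integrate to zero in every bin, so the binned space still has dimension $n$.

Let the background-subtracted data $d$ be Gaussian with known covariance $\Sigma$, and write $\|v\|^2=v^T\Sigma^{-1}v$. We define

$$
\chi^2_{\mathcal V}(\kappa)=\min_{t\in\mathcal V}\|d-e_\kappa-t\|^2,
\qquad
\chi^2_{\mathcal C}(\kappa)=\min_{t\in\mathcal C}\|d-e_\kappa-t\|^2 . \tag{3.1}
$$

If the true coupling and tail are $\kappa_0$ and $t_0$, these statistics have three properties.

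**Exact coverage.** The first statistic is the squared norm of the projection of $d-e_\kappa$ orthogonal to $\mathcal V$, from which $t_0$ drops out. Hence $\chi^2_{\mathcal V}(\kappa_0)$ has a $\chi^2$ distribution with $N_b-n$ degrees of freedom, whatever the tail. The Gaussian distribution of the projected data depends on the production only through events with $m_{VV}<M$.

**Improvement over positivity alone.** Since $t_0\in\mathcal C$, we have $\chi^2_{\mathcal C}(\kappa_0)\le\|d-e_{\kappa_0}-t_0\|^2$. The threshold for $N_b$ degrees of freedom therefore gives at least the nominal coverage. Ref. [7] uses the same threshold and minimizes over all non-negative histograms. That set contains $\mathcal C$, so our region is contained in theirs for every data set. The inclusion also holds if both use a Poisson likelihood.

**Optimality at high statistics.** As $\Sigma\to0$, the second statistic excludes every $\kappa$ except those with

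$$
e_{\kappa_0}+t_0-e_\kappa\in\mathcal C . \tag{3.2}
$$

For each such $\kappa$ there are tails that reproduce the true histogram arbitrarily well. No test based on this histogram and valid for all tails can exclude more.

Unlike in clipping, the cut $m_{VV}<M$ in $e_\kappa$ must be applied to the SM term as well. The prediction $e_\kappa$ may be linear or quadratic in the aTGC. It may also include dimension-8 operators [15] or truncation errors [5, 16], which are now needed only below $M$.

### 3.2 Absence of new flat directions

Profiling over $\mathcal V$ would be useless if it also removed the signal. We now show that it creates no degeneracy.

As a mathematical device, evaluate the EFT formulae up to the kinematic limit $r_{\max}$ of the collider, and call the resulting spectrum $F_\kappa$. Consider the helicity density matrix of the production, differential in $r$ and integrated over the other variables. We assume that it is real-analytic for $1<r<r_{\max}$ and is $O((r_{\max}-r)^b)$ with $b>4$. At leading order this holds whenever the parton luminosities have these two properties. Parton densities that fall at least as $(1-x)^3$ give $b\ge7$.

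Under this assumption, *if $e_\kappa-e_{\kappa'}$ agrees with an element of $\mathcal V$ on some subinterval of $(1,R)$, then $F_\kappa=F_{\kappa'}$ for all $y>1$.*

To prove it, take a basis $\phi_i$ of $\mathcal V$. For $y>1$, Section 2.2 and Appendix A.1 give

$$
F_\kappa(y)=\sum_i\phi_i(y)\int_y^{r_{\max}}c_i(r;\kappa)\,dr, \tag{3.3}
$$

where the $c_i$ are linear in the density matrix, with coefficients analytic for $r>1$. So $F_\kappa$ is analytic on $(1,r_{\max})$ and is $O((r_{\max}-y)^{b+1})$ at the endpoint.

On $\mathcal I$, the difference $F_\kappa-e_\kappa$ belongs to $\mathcal V$. The hypothesis therefore gives $F_\kappa-F_{\kappa'}=v\in\mathcal V$ on an interval, and by analyticity on all of $(1,r_{\max})$. Since $b+1>5$, the function $v$ and its first five derivatives vanish at $r_{\max}$. But $v$ solves the regular sixth-order equation $D^2v=0$, so $v=0$.

The argument is linear, so it also applies at linear order in the aTGC. With enough data and fine enough bins, any two parameter points that the uncut EFT spectrum distinguishes at $y>1$ remain distinguishable with an arbitrary tail. The precision is a separate question, addressed in Section 4.

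### 3.3 Lepton cuts

Cuts on the $W$ decay products distort Eq. (2.7), and correcting for them with a simulation would reintroduce a model of the tail. In fact, suppose that a continuous, compactly supported weight built from the two lepton momenta vanishes near the beam. If it cancels every tail exactly, then it cancels every $WW$ signal (Appendix B.2). The tail can, however, be cancelled to any power of a small parameter.

Fix a Lorentz frame and an integer $N\ge0$. Let $\Psi(p_1,p_2)$ be a smooth weight with compact support $S$ inside the fiducial region. We require both lepton energies on $S$ to lie in $[E_{\min},m_+/2]$, with $2m_+E_{\min}>m_W^2$, and impose

$$
\int_0^\infty d\lambda\,\lambda^k\,\Psi(\lambda p_1,p_2)=\int_0^\infty d\lambda\,\lambda^k\,\Psi(p_1,\lambda p_2)=0,\qquad k=-N,\dots,2 . \tag{3.4}
$$

We prove in Appendix B.1 that, for every $\mu$ and $\rho$,

$$
\left|\int_{m_{WW}\ge M}\Psi\,d\sigma\right|\le C_N\,\epsilon^{\,N+1}\,\sigma(S'),
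\qquad 
\epsilon=\frac{m_W^2}{2m_+E_{\min}-m_W^2}. \tag{3.5}
$$

The constant $C_N$, defined in Eq. (B.3), depends only on the weight and on $\epsilon$. The set $S'$ is obtained from $S$ by rotating either lepton by at most $2\sqrt\epsilon$ and raising its energy by at most a factor $1+\epsilon$. If $S'$ is also fiducial, $\sigma(S')$ is a measured rate, and the bound needs no information about the tail.

For $M=1$ TeV and $E_{\min}=125$ GeV one has $\epsilon\simeq0.027$. The constant $C_N$ grows with the sharpness of the weight, so $N$ and the smoothing of the acceptance edges must be optimized together.

Such weights are easy to construct. Take $\Psi=g(E_1)g(E_2)h$, where $h$ is a smooth function of the lepton directions and

$$
g(E)=E^N\,\frac{d^{N+3}\varphi}{dE^{N+3}}, \tag{3.6}
$$

with $\varphi$ smooth and supported in $[E_{\min},m_+/2]$. Integration by parts gives (3.4). These weights do respond to softer bosons. For example, in the collinear limit a hard-helicity $W$ of energy $\omega$ gives $\langle g\rangle=3\omega^{-3}\int_0^\omega E^2g\,dE$, which is not identically zero.

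Weights defined in different frames can be added. They may also depend on the jets and on the transverse momentum of the $W$ pair, which accommodates cuts on missing momentum. For $WZ$, one applies (3.4) to the lepton from the $W$ and requires $E_Z\le M/2$.

## 4 An explicit example comparing the methods

We illustrate the bias of clipping, and the cost of removing it, in a model where all integrals are elementary. It is not meant as a projection for the LHC.

We take $m_W/M\to0$, no lepton cuts, and production spectra $\tau^{-p}d\tau$, with $\tau=m_{VV}^2/M^2$. If $T$ is the density of $x=\xi/\tau$, the lepton spectrum is proportional to $\xi^{-p}\int_0^1x^{p-1}T\,dx$. The part with $\tau<1$ is obtained by replacing the lower limit with $\xi$.

We choose $p=3$ for the SM, so that the energy-growing interference has $p=2$ and the quadratic term has $p=1$. The uncut event spectrum is

$$
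\mathcal N\,\big(\xi^{-3}+a\,\xi^{-2}+c\,\xi^{-1}\big). \tag{4.1}
$$

With SM statistical errors, a deviation $\mathcal N\delta f$ gives $\chi^2=\mathcal N\langle\delta f,\delta f\rangle$, where $\langle f,g\rangle=\int_0^1\xi^3fg\,d\xi$.

Consider first $\lambda_z$ alone, for which $a=0$ and $c\propto\lambda_z^2$. It produces equal helicities [1], so $T=(k_h+k_s)/2$ for $WZ$ and $T=(T_4+T_5)/2$ for $WW$ (Appendix A.3). The clipped signal is $c\,U$, where $U=\xi^{-1}\int_\xi^1T\,dx$:

$$
\xi U_{WZ}=1-\tfrac32\xi+\tfrac32\xi^2-\xi^3,\qquad
\xi U_{WW}=1-\tfrac92\xi+9\xi^2-\tfrac{11}2\xi^3+3\xi^3\log\xi . \tag{4.2}
$$

The clipped fit has error $\sigma_c=(\mathcal N\langle U,U\rangle)^{-1/2}$ and returns on average

$$
\hat c=c+\frac{\langle U,\,t-t_{\rm SM}\rangle}{\langle U,U\rangle}. \tag{4.3}
$$

The bias does not decrease with luminosity, and it can have either sign. If the EFT happens to remain valid above $M$, then $\hat c/c=\langle U,\xi^{-1}\rangle/\langle U,U\rangle$, which is given in Table 1. If instead the tail is absent, then $\hat c=c-c_*$ with $c_*=\langle U,t_{\rm SM}\rangle/\langle U,U\rangle$.

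For $WZ$ with an equal mixture of the transverse helicities in the SM, $t_{\rm SM}=(10-15\xi+12\xi^2)/7$ and $c_*=892/987\simeq0.90$. A signal with $c\simeq0.9$ would then be fitted as zero.

The fit with $\chi^2_{\mathcal V}$ is unbiased in all these cases. Since $U-\xi^{-1}\in\mathcal V$, its error is set by the distance of $\xi^{-1}$ from $\mathcal V$. The classical Müntz distance formula [17], adapted to our inner product, reads

$$
{\rm dist}^2\big(\xi^q,\ {\rm span}\{\xi^{k_i}\}\big)=\frac1{2q+4}\prod_i\left(\frac{q-k_i}{q+k_i+4}\right)^2 \tag{4.4}
$$

for exponents larger than $-2$. The logarithms correspond to the limit of coinciding exponents. For $q=-1$ the squared distance is $\frac12\times10^{-2}$ for $WZ$ and $\frac12\times10^{-4}$ for $WW$.

| | $WZ$ | $WW$ |
|---|---|---|
| $\langle U,U\rangle$ | $47/560$ | $0.00963$ |
| $\langle U,\xi^{-1}\rangle$ | $7/40$ | $3/100$ |
| $\hat c/c$ with clipping, EFT valid above $M$ | $2.1$ | $3.1$ |
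| $\hat c/c$ with $\chi^2_{\mathcal V}$, any tail | $1$ | $1$ |
| $\sqrt{\mathcal N}\,\sigma_c$ with clipping | $3.5$ | $10$ |
| $\sqrt{\mathcal N}\,\sigma_c$ with $\chi^2_{\mathcal V}$ | $14$ | $141$ |

*Table 1: Bias and statistical error for $c\propto\lambda_z^2$ in the example of Section 4.*

At a fixed $\chi^2$ threshold, allowing any $t\in\mathcal V$ thus weakens the expected limit on $|\lambda_z|$ by a factor 2.0 for $WZ$ and 3.7 for $WW$, relative to clipping.

At low statistics, positivity recovers most of this loss. Since $\langle U,t\rangle\ge0$ on $\mathcal C$, the Cauchy–Schwarz inequality gives $\chi^2_{\mathcal C}\ge\mathcal N\langle U,U\rangle(c-c_*)^2$ for SM data and $c>c_*$. At the same threshold, the upper limit on $c$ exceeds the clipped one by at most $c_*$.

For the interference term, let the fit start at $\xi_0\ll1$. Letting $q\to-2$ in Eq. (4.4) shows that the projection of $\xi^{-2}$ on $\mathcal V$ has squared norm $2\sum_i(k_i+2)^{-1}$. The information on $a$ is therefore reduced from $\mathcal N\log(1/\xi_0)$ to

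$$
\mathcal N\left[\log\frac1{\xi_0}-\frac{13}{6}+o(1)\right]\ \ (WZ),\qquad 
\mathcal N\left[\log\frac1{\xi_0}-\frac{13}{3}+o(1)\right]\ \ (WW). \tag{4.5}
$$

This gives a two-sided interval that shrinks as $\mathcal N^{-1/2}$. By contrast, in a linear fit the condition $t\ge0$ alone leaves $a<0$ unconstrained by the data at any luminosity.

## 5 Conclusions

Events above the EFT cutoff enter the dilepton and trilepton mass spectra through six and three known functions. This follows from kinematics and the spin of the $W$, so it holds for every ultraviolet completion and to all orders in QCD.

Profiling over these functions removes the two conditions needed for clipping in Ref. [1], and requires no prior on the tail. The regions based on the cone $\mathcal C$ are contained in those obtained from positivity alone. At high statistics they are the smallest that the histogram allows. Inside lepton cuts, the exact cancellation is replaced by the bound (3.5).

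Two issues remain outside our analysis. The truncation error below $M$, including the competition between dimension-6 squared and dimension-8 terms stressed in Ref. [1], must still be assessed. An experimental application will also need QED radiation, non-resonant contributions, detector resolution and an optimization of the fiducial weights. Differential measurements in the trilepton mass, and in the energies and directions of both leptons, would be the most useful inputs for such a study.

## A The dilepton mass distribution for an arbitrary spin state

### A.1 Derivation of Eq. (2.7)

The function $G$ is a combination of products of spherical harmonics of degree at most two in each $\mathbf n_i$. Write $G=\sum_{J=0}^2G_J$, where $G_J$ has degree $J$ in $\mathbf n_1$.

Work in the rest frame of $W_1$, with the third axis along $W_2$. The second lepton has momentum $\frac{m_2}{2}(z,\mathbf Z)$, where

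$$
z=\cosh\eta+\sinh\eta\cos\theta_2,\qquad 
\mathbf Z=(\sin\theta_2\cos\phi_2,\ \sin\theta_2\sin\phi_2,\ \sinh\eta+\cosh\eta\cos\theta_2). \tag{A.1}
$$

Define the unit vector $\mathbf v=-\mathbf Z/z$ and $x=(1+\mathbf n_1\cdot\mathbf v)/2$. Then $y=m_{\ell\ell}^2/(m_1m_2)=zx$. In the phase-space measure, $z$ is uniform on $[1/r,r]$, and $x$ is uniform on $[0,1]$ at fixed $\mathbf n_2$.

By the addition theorem, the average of $G_J$ over $\mathbf n_1$ at fixed $x$ is $P_J(2x-1)\,G_J(\mathbf v,\mathbf n_2)$. A spherical harmonic of degree $J$ is a homogeneous polynomial of degree $J$, and $\mathbf Z$ is affine in $\mathbf n_2$. So $z^JG_J(\mathbf v,\mathbf n_2)$ is a polynomial of degree at most $J+2$ in $\mathbf n_2$. Its average over $\phi_2$ is a polynomial $q_J(z)$ of degree at most $J+2$.

The probability density of $y$ at fixed $r$ and $\rho$ is therefore

$$
K(y)=\frac1{r-1/r}\sum_{J=0}^2\int_{\max(y,1/r)}^{r}\frac{dz}{z}\;\frac{q_J(z)}{z^J}\;P_J\!\Big(\frac{2y}{z}-1\Big),\qquad 0<y<r . \tag{A.2}
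$$

For $1/r<y<r$, this is a linear combination of

$$
X_{Jj}=\int_y^r dz\,z^{j-1}P_J\!\Big(\frac{2y}z-1\Big)=y^j\int_{y/r}^1dx\,x^{-j-1}P_J(2x-1),\qquad -J\le j\le2 . \tag{A.3}
$$

Write $P_J(2x-1)=\sum_{k=0}^2p_{Jk}x^k$. For $j=0,1,2$,

$$
X_{Jj}=p_{Jj}\,y^j\log\frac ry+\sum_{k\ne j}p_{Jk}\,\frac{y^j-r^{j-k}y^k}{k-j}. \tag{A.4}
$$

The terms with $j<0$ could produce $1/y$ and $1/y^2$. However, $x^{-j-1}$ is then a polynomial of degree less than $J$, and is orthogonal to $P_J(2x-1)$ on $[0,1]$. We may replace $\int_{y/r}^1$ by $-\int_0^{y/r}$, which gives

$$
X_{Jj}=-\sum_kp_{Jk}\,\frac{r^{j-k}y^k}{k-j},\qquad j<0 . \tag{A.5}
$$

Thus $K\in\mathcal V$ on $(1/r,r)$, and this interval contains $\mathcal I$ when $r\ge R$.

Finally, $\int_{\mathcal I}|K|\,dy\le1$, and all norms on $\mathcal V$ are equivalent. The six coefficients of $K$ are therefore bounded uniformly over the tail. They can be integrated against $\mu$, which proves Eq. (2.7).

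As a check, take $G=\cos\theta_2$ or $G=-n_{1,3}$, which are related by exchanging the two bosons. The first uses only $J=0$, while the second uses $J=1$ and Eq. (A.5). Both give $(r-1/r)K=[\,r-y-\cosh\eta\,\log(r/y)\,]/\sinh\eta$.

### A.2 Completeness

The Clebsch–Gordan coefficients $\langle 1\,1;J\,0|1\,1\rangle$ are nonzero for $J=0,1,2$. Every real $G$ of degree at most two in each $\mathbf n_i$ therefore comes from a Hermitian matrix, and so from a linear combination of physical spin states.

The choices $G=1,z,z^2$ give kernels proportional to $\log(r/y)$, $r-y$ and $r^2-y^2$. With two values of $r$, these span $1,y,y^2$ and $\log y$.

Next take $G=z^JP_J(n_{1,3})$ with $J=1,2$. Since $v_3=-\coth\eta+1/(z\sinh\eta)$, the kernel contains $y^J\log y$ with a coefficient proportional to $P_J(\coth\eta)\ne0$. It contains no higher power of $y$ multiplying the logarithm. Hence the $WW$ tails span $\mathcal V$. For $WZ$ this is evident from Eq. (2.6).

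Now let $w$ have zero mean on every tail. For $WZ$ this means

$$
\int_{1/r}^r y^k\,w(y)\,dy=0,\qquad k=0,1,2,\quad r\ge R . \tag{A.6}
$$

Differentiation gives $r^kw(r)+r^{-k-2}w(1/r)=0$ for almost every $r>R$. The equations with $k=0,1$ force $w(r)=w(1/r)=0$.

For $WW$, the choices $G=z^k$ give Eq. (A.6) with $w$ replaced by $\bar w(z)=z^{-1}\int_0^zw\,dy$. So $\bar w$ vanishes outside $\mathcal I$, and therefore $w$ does too, almost everywhere.

In both channels, orthogonality to $\mathcal V$ then follows because the tails span it. The converse follows from Eqs. (2.6) and (2.7).

### A.3 The cone for $m_W/M\to0$

For $r\to\infty$ one has $y/r\to x_1x_2$, where the $x_i$ are the helicity variables of Eq. (2.5). The azimuths drop out, so only the diagonal entries of $\rho$ matter.

Let $u_\alpha$ denote a random variable with density $\alpha u^{\alpha-1}$ on $(0,1)$, so that $\langle u_\alpha^s\rangle=\alpha/(\alpha+s)$. Comparing moments shows that $k_h$, $k_0$ and $k_s$ are the densities of the independent products $u_3$, $u_3u_2$ and $u_3u_2u_1$.

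Take six independent variables with $\alpha=3,3,2,2,1,1$. Partial fractions show that $T_i$ in Eq. (2.9) is the density of the product of the first $i$ of them. The helicity pairs $hh$, $h0$, $00$, $0s$ and $ss$ thus give $T_2,\dots,T_6$. The remaining pair $hs$ has moments $18/[(s+1)(s+2)(s+3)^2]$, and gives $(T_4+T_5)/2$.

An event with $r=\tau R$, $\tau\ge1$, contributes a mixture of the functions $\tau^{-1}T_i(\xi/\tau)$. Each $-\log u_\alpha$ is an exponential waiting time. Run the $i$ waiting times in reverse order. The event lands at $\xi<1$ precisely when the sequence has not finished at time $\log\tau$, and $-\log\xi$ is then the remaining time.

Exponential variables have no memory, so the remaining time is distributed as the sum of the first $i'$ waiting times, for a random $i'\le i$. Hence $\tau^{-1}T_i(\xi/\tau)$ is a non-negative combination of $T_1,\dots,T_i$ on $(0,1)$.

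Conversely, $T_2,\dots,T_6$ are realized at $\tau=1$, and $T_1$ is the limit of the normalized function $T_2(\xi/\tau)$ as $\tau\to\infty$.

## B Weights inside the acceptance

### B.1 Derivation of Eq. (3.5)

If $m_{WW}\ge M$, at least one boson has energy $E_W\ge M/2$. For this boson $\omega\equiv(E_W+|\mathbf P|)/2\ge m_+/2$. We fix both $W$ momenta and the other lepton, and average over the decay of this boson.

With the third axis along $\mathbf P$ and $x=(1+\cos\theta)/2$, the lepton momentum is exactly

$$
p=\lambda L(u),\qquad L(u)=\big(1+|u|^2,\ 2\,{\rm Re}\,u,\ 2\,{\rm Im}\,u,\ 1-|u|^2\big), \tag{B.1}
$$

$$
\lambda=\omega x,\qquad u=\frac{m_W}{2\omega}\sqrt{\frac{1-x}{x}}\;e^{i\phi}. \tag{B.2}
$$

Up to constants and a common phase, the three decay amplitudes are $\lambda,\lambda u,\lambda u^2$ or their conjugates. So $G=\lambda^2Q(u,\bar u)\ge0$, where $Q$ has degree at most two in each variable.

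Expand $H(\lambda,u)=\Psi(\lambda L(u))$ at fixed $\lambda$:

$$
H=\sum_{c+d\le2N+1}H_{cd}(\lambda)\,u^c\bar u^d+\Delta .
$$

Each $H_{cd}$ is supported in $[E_{\min},m_+/2]$, which lies within the integration range $0<\lambda\le\omega$. Differentiating Eq. (3.4) with respect to $u$ and $\bar u$ shows that its moments of orders $-N,\dots,2$ vanish.

Multiply the Taylor polynomial by $G$ and average over $\phi$. Only terms $H_{cd}\,\lambda^2|u|^{2j}$ survive, with $2j\le 2N+5$, that is $j\le N+2$. Since $|u|^2\propto\omega/\lambda-1$, the factor $\lambda^2|u|^{2j}$ is a combination of $\lambda^{-N},\dots,\lambda^2$. All these terms therefore integrate to zero.

The remainder $\Delta$ vanishes unless $\lambda L(su)$ lies in the support of $\Psi$ for some $s\in[0,1]$. In that case, using $\lambda|u|^2\le m_W^2/4\omega$,

$$
E_{\min}\le\lambda(1+|u|^2)\le\lambda+\frac{m_W^2}{4\omega},
\qquad\text{so}\qquad
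|u|^2\le\frac{m_W^2}{4\omega E_{\min}-m_W^2}\le\epsilon .
$$

The angle between $L(su)$ and $L(u)$ is at most $2\sqrt\epsilon$, and their energies differ by at most a factor $1+\epsilon$. The event thus lies in $S'$.

Taylor's theorem gives $|\Delta|\le C_N\epsilon^{N+1}$, with

$$
C_N=\frac1{(2N+2)!}\,\sup\big|\partial_{\hat u}^{\,2N+2}H(\lambda,u)\big| . \tag{B.3}
$$

The supremum runs over $\lambda$, $|u|^2\le\epsilon$, unit directions $\hat u$ in the $u$ plane, orientations of the axes, the choice of lepton and the other arguments of $\Psi$. It is finite because $\Psi$ is smooth and compactly supported. Integrating against the positive measure $d\sigma$ proves Eq. (3.5).

### B.2 Impossibility of an exact cancellation

Let $\Psi(p_1,p_2)$ be continuous, with support at energies bounded above and away from zero. Suppose that it vanishes when $p_1$ lies in an open cone of directions, and that it has zero mean whenever $m_{WW}\ge M$.

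Fix the momentum and spin state of $W_2$, and average over its decay to obtain a function $\psi(E,\mathbf n)$ of the first lepton. Let $W_1$ be unpolarized, with energy $m_W\cosh\zeta$. For large $\zeta$ the event is in the tail, whatever the direction of $W_1$. The lepton energy is then uniform on an interval containing the support of $\psi$, and its angle $\alpha$ to $W_1$ obeys $\cos\alpha=\coth\zeta-m_W/(2E\sinh\zeta)$.

Expanding $\psi$ in spherical harmonics gives

$$
\int dE\;\psi_{Jm}(E)\,P_J\!\Big(\coth\zeta-\frac{m_W}{2E\sinh\zeta}\Big)=0 . \tag{B.4}
$$

For $0\le k\le J$, the coefficient of $E^{-k}$ in the Legendre polynomial behaves as a nonzero constant times $e^{-k\zeta}$. These coefficients are linearly independent, so $\int E^{-k}\psi_{Jm}\,dE=0$ for all $J\ge k$.

Consequently $\int E^{-k}\psi(E,\mathbf n)\,dE$ is a polynomial on the sphere. It vanishes on an open set, and hence everywhere. This holds for every $k\ge0$, so the Weierstrass theorem gives $\psi=0$.

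The momentum and spin state of $W_2$ were arbitrary, and product states span the Hermitian matrices. The mean of $\Psi$ therefore vanishes for every $WW$ configuration, including those below the cutoff.
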